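\documentclass[leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\def\fa{\mathfrak a}\def\fb{\mathfrak b}\def\fc{\mathfrak c}
\def\fd{\mathfrak d}\def\fg{\mathfrak g}\def\fn{\mathfrak n}
\def\fp{\mathfrak p}\def\fq{\mathfrak q}\def\fM{\mathfrak M}
\def\cO{\mathcal O}\def\cD{\mathcal D}\def\cB{\mathcal B}
\def\cU{\mathcal U}\def\cQ{\mathcal Q}
\def\zb{\mathbb Z}\def\qb{\mathbb Q}\def\rb{\mathbb R}
\def\ve{\varepsilon}\def\le{\leqslant}\def\ge{\geqslant}
\DeclareMathOperator{\spin}{spin}
\newcommand{\leg}[2]{\Bigl(\frac{#1}{#2}\Bigr)}

\title{A Short Proof of the Equidistribution of Prime Spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Friedlander, Iwaniec, Mazur and Rubin proved that the spins of prime ideals
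cancel with a power saving, unconditionally in cubic fields and subject to a
conjecture on short character sums in higher degree. We give a short,
self-contained proof with a larger saving. It needs no asymptotic count of
lattice points. The longest part of the original argument is replaced by one
use of the pigeonhole principle, and for cubic fields even this can be omitted.
\end{abstract}

\section{Introduction}

Most equidistribution theorems for prime ideals come from Euler products. A
remarkable exception is the theorem of Friedlander, Iwaniec, Mazur and Rubin
\cite{FIMR} on the quadratic character of a prime modulo one of its own
conjugates. Our purpose is to show how little is needed to prove it.

Throughout, $K$ is a totally real cyclic field of degree $n\ge3$ in which every
totally positive unit is a square, and $\sigma$ is a generator of its Galois
group. The units of such a field take all signatures. Thus a non-zero principal
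ideal $\fa$ has a totally positive generator, written $\alpha\succ0$, which is
unique up to the square of a unit. For $\fa$ odd, one puts
\[
\spin(\fa)=\leg{\alpha}{\fa^\sigma},
\]
the symbol being the quadratic residue symbol of $K$. The analytic hypothesis of
\cite{FIMR} is the following.

\medskip\noindent
{\bf Conjecture $C_n$} (with exponent $\delta>0$). {\it If $Q\ge3$ and $\chi$ is
a real non-principal Dirichlet character of modulus at most $Q$, then
\begin{equation}\label{C}
\sum_{M<m\le M+L}\chi(m)\ll_{n,\ve}Q^{\frac{1-\delta}{n}+\ve}
\end{equation}
for every $\ve>0$, uniformly in $M$ and in $L\le Q^{1/n}$.}

\medskip\noindent
A sum with one term shows that necessarily $\delta\le1$.

\begin{theo}\label{T1}
If Conjecture $C_n$ holds with exponent $\delta$, then
\begin{equation}\label{main}
\sum_{\substack{\fp\ \mathrm{odd,\ principal}\\ N\fp\le x}}\spin(\fp)
\ll_{K,\ve}x^{1-\nu+\ve},\qquad \nu=\frac{\delta}{3n(6n+1)} .
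\end{equation}
\end{theo}

This contains Theorem 1.1 of \cite{FIMR}, which has the smaller exponent
$\delta/(2n(12n+1))$ and assumes $\delta\le2/n$. We also recover their
Theorem 1.2.

\begin{theo}\label{T2}
Fix a non-zero integral ideal $\fM$ and an integer $\rho$ of $K$ prime to $\fM$.
Then Theorem~\ref{T1} remains true, with a constant depending also on $\fM$, for
the sum over those $\fp$ having a totally positive generator congruent to $\rho$
modulo $\fM$.
\end{theo}

For cubic fields both results are unconditional, by the theorem of Burgess
\cite{Bu}. In that case we shall obtain $\nu=1/2736$, in place of the value
$1/10656$ in \cite{FIMR}.

The plan of the proof is due to \cite{FIMR}. One reduces the sum over primes to
congruence sums and bilinear forms, and treats the former by translating
$\alpha$ by rational integers. The latter are treated by H\"older's inequality,
as earlier in \cite[\S21]{FI}; see \cite[\S4.2]{KR} for an abstract version. The
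one previous simplification known to us is by Koymans and Milovic
\cite{KM1,KM2}. The present argument is shorter than these in three respects.

First, the congruence sums are obstructed by the squarefull part of the norm of
$\alpha^\sigma-\alpha$. In \cite[\S6]{FIMR} this leads to four separate
estimates, the hardest of which counts solutions of pairs of congruences.
Koymans and Milovic use instead a tail estimate, proved with Widmer's lattice
point theorem and Minkowski's second theorem \cite[Lemma 3.1]{KM2}. We borrow
their key observation, that an ideal of large norm has no short non-zero
element. By interpolating between the trivial bound and \eqref{C} we need only a
single moment, and the pigeonhole principle supplies it. For cubic fields we
show that the obstruction is not there at all.

Second, in the bilinear forms we extend the long variable, by positivity, to a
cube, which can be cut into complete periods. This dispenses with Shintani's
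domain, its boundary, and the distribution of its lattice points in residue
classes \cite[\S4]{FIMR}.

Third, we state reciprocity once, away from a fixed integer $F$. The same
formula then takes care of even entries and of the class group.

Sections 2 and 3 contain the few algebraic facts we need. Section 4 reduces sums
over primes to the two kinds of sums, which are estimated in Sections 5 and 6.
The theorems follow in Section 7, and Section 8 deals with cubic fields. Apart
from \eqref{C} and Burgess' theorem, we quote only textbook results.

\section{Residue Symbols and Reciprocity}

Let $\cO$ be the ring of integers of $K$. We denote the action of $\sigma$ by
$\alpha'$, $\fa'$ and that of $\sigma^{-1}$ by $\alpha^-$, $\fa^-$. For
$\alpha\in\cO$ and an odd ideal $\fb$, the symbol $(\alpha/\fb)$ is
multiplicative in both entries and depends only on $\alpha$ modulo the primes
dividing $\fb$. Euler's criterion gives
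\begin{equation}\label{basic}
\leg{\alpha}{\fb'}=\leg{\alpha^-}{\fb},\qquad
\leg{a}{\fb}=\leg{a}{N\fb}_{\qb}\quad(a\in\zb),
\end{equation}
where the subscript $\qb$ marks the Jacobi symbol.

Fix a positive integer $F$ which is divisible by $24$, by $\fM$, by the
discriminant of $K$, and by some integral ideal from each ideal class. Implied
constants may depend on $K$, $F$ and $\ve$, and $\ve$ may change from line to
line. For non-zero $\alpha,\beta\in\cO$, let $(\alpha)_F$ be the largest divisor
of $(\alpha)$ prime to $F$, and let
\[
\langle\alpha,\beta\rangle=\prod_{\fp\mid F}(\alpha,\beta)_\fp=\pm1
\]
be the product of the Hilbert symbols at the primes dividing $F$.

\begin{lem}\label{rec}
If $\alpha\ne0$ and $\beta\succ0$ are in $\cO$, then
\[
\leg{\alpha}{(\beta)_F}=\langle\alpha,\beta\rangle\leg{\beta}{(\alpha)_F}.
\]
The sign $\langle\alpha,\beta\rangle$ is unchanged if either entry is multiplied
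by an element of $K$ which lies in $1+F\cO_\fp$ for all $\fp\mid F$.
\end{lem}

\begin{proof}
Both sides vanish if a prime $\fp\nmid F$ divides both $\alpha$ and $\beta$, so
suppose there is none. At $\fp\nmid F$ the symbol $(\alpha,\beta)_\fp$ equals
$(\alpha/\fp)^{v_\fp(\beta)}$ if $\fp\nmid\alpha$, and
$(\beta/\fp)^{v_\fp(\alpha)}$ if $\fp\nmid\beta$ \cite[V.3.4]{Ne}. At the real
places it equals $1$. Our formula therefore says that the product of the Hilbert
symbols over all places is $1$, which is Hilbert's reciprocity law
\cite[VI.8.1]{Ne}. Finally, since $8\mid F$, Hensel's lemma shows that
$1+F\cO_\fp$ consists of squares for every $\fp\mid F$.
\end{proof}

Let $\cU^+$ be the group of totally positive units. Put $r(\fn)=1$ if $\fn$ is
prime to $F$ and has a totally positive generator congruent to $\rho$ modulo
$\fM$, and $r(\fn)=0$ otherwise. For $\alpha\succ0$, the equation
$r((\alpha))=1$ says that $(\alpha,F)=1$ and $u\alpha\equiv\rho\pmod\fM$ for
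some $u\in\cU^+$. Hence it depends only on $\alpha$ modulo $F$. The sequence to
be studied is
\[
s(\fn)=\spin(\fn)\ \text{ if }r(\fn)=1,\qquad s(\fn)=0\ \text{ otherwise}.
\]

\section{Norms, Units and a Fundamental Domain}

We embed $K$ in $\rb^n$ by its conjugates and write $\|\cdot\|$ for the maximum
norm. Recall that there are $O(x)$ ideals of norm at most $x$, that there are
$O(m^\ve)$ ideals of norm $m$, and that each of the latter has $O(m^\ve)$
divisors. A positive integer is {\it squarefull} if no prime divides it exactly
once. Such an integer has the form $a^2b^3$, so there are $O(x^{1/2})$ of them
up to $x$, and
\begin{equation}\label{full}
|\{\fg:\ N\fg\le x,\ N\fg\text{ squarefull}\}|\ll x^{\frac12+\ve}.
\end{equation}

\begin{lem}\label{norm}
For $y\ge1$ and $m\ge1$ there are $O(y^\ve)$ elements $\gamma\in\cO$ with
$\|\gamma\|\le y$ and $|N\gamma|=m$.
\end{lem}

\begin{proof}
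We may assume $m\le y^n$, so there are $O(y^\ve)$ choices for the ideal
$(\gamma)$. The conjugates of $\gamma$ lie between $y^{1-n}$ and $y$ in absolute
value. Two such generators of one ideal thus differ by a unit whose logarithmic
vector is $O(\log 2y)$, and there are $O((\log2y)^{n-1})$ such units.
\end{proof}

Let $u_1,\dots,u_{n-1}$ be a basis of $\cU^+$. By Dirichlet's unit theorem, for
$\xi\in\rb_+^n$ we can write uniquely
\[
\log\xi=\frac{\log N\xi}{n}\,(1,\dots,1)+\sum_{j<n}t_j(\xi)\log u_j ,
\]
where logarithms of vectors are taken coordinatewise and
$N\xi=\xi_1\cdots\xi_n$. We use the classical domain
\[
\cD(x)=\{\xi\in\rb_+^n:\ N\xi\le x,\ 0\le t_j(\xi)<1\text{ for all }j\}.
\]

\begin{lem}\label{dom}
Every non-zero principal ideal of norm at most $x$ has exactly one generator in
$\cD(x)$. We have $\|\xi\|\ll x^{1/n}$ on $\cD(x)$. For each $\alpha\in K$, the
real numbers $a$ with $\alpha+a(1,\dots,1)\in\cD(x)$ form a union of $O(1)$
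intervals.
\end{lem}

\begin{proof}
The first two assertions are immediate from the definition. For the third,
positivity confines $a$ to a half-line. There $\log N$ and each $t_j$ have the
form $\sum_ic_i\log(\alpha^{(i)}+a)$. The derivative of such a function vanishes
identically or has fewer than $n$ zeros. So each of the $n$ conditions defining
$\cD(x)$ holds on a union of at most $n$ intervals.
\end{proof}

\section{Reduction of Sums over Primes}

Let $\Lambda$ and $\mu$ be the von Mangoldt and M\"obius functions on ideals. In
this section $s$ may be any function on ideals with $|s|\le1$. Put
\[
A_\fd(x)=\sum_{N\fn\le x,\ \fd\mid\fn}s(\fn),\qquad
\cB(X,Y)=\sum_{N\fa\le X}\ \sum_{N\fb\le Y}v_\fa w_\fb\,s(\fa\fb).
\]
We use Vaughan's identity \cite{Va}, arranged so that congruence sums are needed
only up to the level $z$ below, rather than $z^2$. This possibility is
mentioned, but not used, in \cite[\S5]{FIMR}.

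\begin{prop}\label{sieve}
Let $0<\vartheta\le\frac13$ and $0<\theta<1$. Suppose that
$A_\fd(x)\ll x^{1-\vartheta+\ve}$ uniformly in $\fd$ and $x\ge1$, and that
$\cB(X,Y)\ll X^{1-\theta}Y^{1+\ve}$ uniformly for $1\le X\le Y$ and
$|v_\fa|,|w_\fb|\le1$. Then
\[
\sum_{N\fn\le x}\Lambda(\fn)s(\fn)\ll x^{1-\frac{\vartheta\theta}{1+\theta}+\ve}.
\]
\end{prop}

\begin{proof}
We may take $x\ge2$ to be an integer. Let $z=x^{\vartheta/(1+\theta)}$, and for
a function $f$ on ideals let $f_\le$ and $f_>$ be its parts supported on norms
$\le z$ and $>z$. Put $c=\mu_\le*\Lambda_\le$. From
$\Lambda_>=\Lambda_>*\mu*1$ and $\Lambda*1=\log N$ we get
\[
\Lambda_>=\mu_\le*\log N-c*1+\Lambda_>*(\mu_>*1).
\]
As $c$ is supported on norms $\le z^2$, it follows that on ideals of norm $>z^3$
\begin{equation}\label{vau}
\Lambda=\mu_\le*\log N-c_\le*1-c_>*1_>+\Lambda_>*(\mu_>*1).
\end{equation}
All the functions here are $O(x^\ve)$ on norms up to $x$. We multiply by $s$ and
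sum over all $N\fn\le x$, with an error $O(z^3x^\ve)$. By partial summation, the
first two terms on the right contribute $O(zx^{1-\vartheta+\ve})$.

Each of the last two gives a sum $\sum_{N\fa\fb\le x}v_\fa w_\fb s(\fa\fb)$
whose coefficients are $O(x^\ve)$ and are supported on norms $>z$. Split it into
$O(\log^2x)$ blocks $X/2<N\fa\le X$, $Y/2<N\fb\le Y$, with $X,Y>z$ and
$XY\le4x$. The condition $N\fa\fb\le x$ is detected by $\phi(\log N\fa\fb)$,
where $\phi(u)$ is the continuous function equal to $1$ for $|u|\le\log x$,
equal to $0$ for $|u|\ge\log(x+1)$, and linear in between. By Fourier inversion,
\[
\phi(\log N\fa\fb)=\int_\rb h(t)(N\fa)^{it}(N\fb)^{it}\,dt,\qquad
h(t)\ll\min\bigl(\log x,\ |t|^{-1},\ xt^{-2}\bigr).
\]
Since $\int|h|\ll\log x$, the hypothesis on $\cB$ bounds each block by
$O(x^{1+\ve}z^{-\theta})$; we interchange $\fa$ and $\fb$ if $X>Y$. Finally,
$z^3\le xz^{-\theta}=zx^{1-\vartheta}$ by the choice of $z$.
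\end{proof}

\section{The Congruence Sums}

\begin{prop}\label{I}
Assume Conjecture $C_n$ with exponent $\delta$. Uniformly in $\fd$ and $x\ge1$,
we have $A_\fd(x)\ll x^{1-\frac{\delta}{3n}+\ve}$.
\end{prop}

Put $y=x^{1/n}$. By Lemma~\ref{dom}, $A_\fd(x)$ is the sum of $s((\alpha))$ over
$\alpha\in\fd\cap\cD(x)$. Let $T(\gamma)$ be the part of this sum in which
\[
\alpha^--\alpha=\gamma .
\]
Because $\sigma$ generates the Galois group, two solutions of this equation in
$\cO$ differ by a rational integer. Hence
\begin{equation}\label{triv}
T(\gamma)\ll y .
\end{equation}
For a suitable constant $C\ge2$, the non-zero $\gamma$ which occur belong to
\[
\Gamma=\{\gamma\in\cO:\ \operatorname{Tr}\gamma=0,\ 0<\|\gamma\|\le Cy\}.
\]
Let $g(\gamma)$ denote the largest squarefull divisor of $|N\gamma|$.

\begin{lem}\label{moment}
We have $\sum_{\gamma\in\Gamma}g(\gamma)^{1/6}\ll y^{n-1+\ve}$.
\end{lem}

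\begin{proof}
Let $\fg$ be an ideal with $N\fg\le(Cy)^n$. Sort the elements of $\Gamma$, by
their first $n-1$ conjugates, into cubes of side $(N\fg)^{1/n}/n$. The
difference of two elements in one cube has trace zero, so all $n$ of its
conjugates are smaller than $(N\fg)^{1/n}$ in absolute value. It therefore
cannot be a non-zero element of $\fg$. Counting the cubes, we find
\[
|\Gamma\cap\fg|\ll y^{n-1}(N\fg)^{-\frac{n-1}{n}}\le y^{n-1}(N\fg)^{-\frac23}.
\]
Each $\gamma\in\Gamma$ lies in an ideal of norm $g(\gamma)$, namely the part of
$(\gamma)$ above the primes dividing $g(\gamma)$. Thus, by \eqref{full},
\[
\sum_{\gamma\in\Gamma}g(\gamma)^{\frac16}\ll y^{n-1}
\sum_{\substack{N\fg\le(Cy)^n\\ N\fg\ \mathrm{squarefull}}}(N\fg)^{-\frac12}
\ll y^{n-1+\ve}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{I}]
Let $d$ be the least positive integer in $\fd$. We may assume $d\le N\fd\le x$,
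as otherwise the sum is empty. Fix $\gamma\in\Gamma$. Let $g_0$ be the product
of the distinct primes dividing $g(\gamma)$, so $g_0\le g(\gamma)^{1/2}$, and put
\[
k=Fdg_0 .
\]
Let $\fq$ be the largest divisor of $(\gamma)$ prime to $k$. Its norm $q$ is the
largest divisor of $|N\gamma|$ prime to $k$, so $q$ is odd and squarefree.

For a term of $T(\gamma)$ with $r((\alpha))=1$, we have by \eqref{basic} and
Lemma~\ref{rec}
\[
s((\alpha))=\leg{\alpha^-}{(\alpha)}=\leg{\gamma}{(\alpha)}
=\langle\gamma,\alpha\rangle\leg{\alpha}{(\gamma)_F}.
\]
The solutions $\alpha\in\fd$ of $\alpha^--\alpha=\gamma$, if there are any, form
a coset of $d\zb$. Divide it into $Fg_0$ progressions $\alpha=\alpha_0+kt$,
$t\in\zb$. On the totally positive members of one progression $r((\alpha))$ is
constant. If this constant is $1$, then $\langle\gamma,\alpha\rangle$ is constant
too, as is $(\alpha/\fp)$ for every odd $\fp\mid k$. So $s((\alpha))$ equals
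$(\alpha/\fq)$ times a constant in $\{0,\pm1\}$. The ring $\cO/\fq$ has
squarefree order, so it is $\zb/q\zb$. We can therefore choose $b\in\zb$ with
$\alpha_0\equiv kb\pmod\fq$, and then
\begin{equation}\label{jac}
\leg{\alpha_0+kt}{\fq}=\leg{k}{q}_\qb\leg{t+b}{q}_\qb .
\end{equation}
By Lemma~\ref{dom}, $t$ runs over $O(1)$ intervals of length $O(y)$.

Suppose $q>1$. The Jacobi symbol is then a non-principal character of modulus
$q\ll x$. Applying \eqref{C}, with $Q$ a large constant multiple of $x$, we get
$T(\gamma)\ll g_0y^{1-\delta+\ve}$. Together with \eqref{triv} this gives
\begin{equation}\label{mean}
T(\gamma)\ll y^{\frac23}\bigl(g_0y^{1-\delta+\ve}\bigr)^{\frac13}
\le g(\gamma)^{\frac16}y^{1-\frac\delta3+\ve}.
\end{equation}
By Lemma~\ref{moment}, these $\gamma$ contribute $O(y^{n-\delta/3+\ve})$, which
is the required bound.

If $q=1$, then $|N\gamma|$ is a squarefull number times a divisor of $Fd$. This
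leaves $O(x^{1/2+\ve})$ values for $|N\gamma|$, hence by Lemma~\ref{norm}
$O(x^{1/2+\ve})$ values for $\gamma$. By \eqref{triv}, these and $\gamma=0$
contribute $O(x^{5/6+\ve})$. That is admissible, since $\delta/(3n)\le1/9$.
\end{proof}

\section{The Bilinear Forms}

The estimate of this section is unconditional.

\begin{prop}\label{II}
For $1\le X\le Y$ and $|v_\fa|,|w_\fb|\le1$ we have
$\cB(X,Y)\ll X^{1-\frac1{6n}}Y^{1+\ve}$.
\end{prop}

\begin{proof}
Only ideals $\fa,\fb$ which are prime to $F$ and lie in mutually inverse classes
contribute. Fix the two classes, and choose $\fc\mid F$ in the class of $\fb$.
By Lemma~\ref{dom} we can attach to each $\fa$ and each $\fb$ totally positive
integers $\alpha$ and $\beta$ with
\[
(\alpha)=\fa\fc,\qquad(\beta)=\fb F^2\fc^{-1},\qquad\|\beta\|\ll Y^{1/n}.
\]
Then $\alpha\beta F^{-2}$ is a totally positive generator of $\fa\fb$. By
\eqref{basic} and Lemma~\ref{rec} we have
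$(\alpha/\fb')=(\alpha^-/\fb)=\langle\alpha^-,\beta\rangle(\beta/\fa^-)$, whence
\[
\spin(\fa\fb)=\leg{\alpha\beta}{\fa'\fb'}
=\langle\alpha^-,\beta\rangle\leg{\alpha}{\fa'}\leg{\beta}{\fb'}\chi_\fa(\beta),
\qquad\text{where }\ \chi_\fa(\xi)=\leg{\xi}{\fa'\fa^-}.
\]
Now fix also the classes of $\alpha$ and $\beta$ modulo $F^3$. This fixes
$\alpha\beta F^{-2}$ modulo $F$, and so $r(\fa\fb)$. By Lemma~\ref{rec} it fixes
$\langle\alpha^-,\beta\rangle$ as well, because at each $\fp\mid F$ both entries
have valuation at most $v_\fp(F^2)$. Thus $|\cB(X,Y)|$ is bounded by $O(1)$ sums
\[
B=\sum_{N\fa\le X}\Bigl|\sum_{N\fb\le Y}w_\fb\,\chi_\fa(\beta)\Bigr|,
\]
with new coefficients $|w_\fb|\le1$. Here $\fb$ stays in its class, while by
positivity we let $\fa$ run over all ideals prime to $F$.

We apply H\"older's inequality with exponent $3n$. A product
$\xi=\beta_1\cdots\beta_{3n}$ has $\|\xi\|\ll Y^3$. In the coordinates of a
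fixed integral basis it therefore lies in a cube $\cQ\subset\cO$ of $H^n$
points, with $H\asymp Y^3$. Each $\xi$ arises $O(Y^\ve)$ times, since every
$\fb_i$ divides $(\xi)$. Hence, for suitable $\eta_\fa$ of modulus one,
\[
B^{3n}\ll X^{3n-1}\sum_\fa\eta_\fa\Bigl(\sum_\fb w_\fb\chi_\fa(\beta)\Bigr)^{3n}
\ll X^{3n-1}Y^\ve\sum_{\xi\in\cQ}\Bigl|\sum_\fa\eta_\fa\chi_\fa(\xi)\Bigr| .
\]
By Cauchy's inequality,
\begin{equation}\label{cauchy}
B^{6n}\ll X^{6n-2}Y^\ve H^n\sum_{\fa_1,\fa_2}
\Bigl|\sum_{\xi\in\cQ}\chi_{\fa_1\fa_2}(\xi)\Bigr| .
\end{equation}

Write $\fn=\fa_1\fa_2$ and $m=N\fn\le X^2$. By \eqref{full} there are
$O(X^{1+\ve})$ pairs for which $m$ is squarefull, and for these we bound the
inner sum by $H^n$.

For any other pair, some prime $p$ divides $m$ exactly once. The part of $\fn$
above $p$ is then a single prime $\fp$ of degree one. Since $p\nmid F$ is
unramified, it splits completely, and since $\sigma^2\ne1$ we have
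$\fp'\ne\fp^-$. So $\fp'$ divides $\fn'\fn^-$ exactly once. The function
$\chi_\fn$ is periodic modulo $m\cO$, and the Chinese Remainder Theorem now
shows that its sum over $\cO/m\cO$ is zero. Thus it sums to zero on every cube
of side $m$. Disjoint cubes of this side fill $\cQ$ apart from at most
$nmH^{n-1}$ points, so the inner sum is $O(X^2H^{n-1})$.

Inserting these bounds in \eqref{cauchy} and using $X^3\ll H\asymp Y^3$, we get
\[
B^{6n}\ll X^{6n-2}Y^\ve H^n\bigl(XH^n+X^4H^{n-1}\bigr)\ll X^{6n-1}Y^{6n+\ve}.
\qedhere
\]
\end{proof}

\section{Completion of the Proof}

Propositions~\ref{I} and~\ref{II} allow us to take $\vartheta=\delta/(3n)$ and
$\theta=1/(6n)$ in Proposition~\ref{sieve}. We obtain
\begin{equation}\label{end}
\sum_{N\fn\le x}\Lambda(\fn)s(\fn)\ll x^{1-\nu+\ve},\qquad
\nu=\frac{\vartheta}{6n+1},
\end{equation}
and this is the exponent in \eqref{main}. Higher powers of primes contribute
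$O(x^{1/2+\ve})$. Partial summation removes the weight $\log N\fp$, and
restoring the odd primes which divide $F$ costs $O(1)$. This proves
Theorem~\ref{T2}, of which Theorem~\ref{T1} is the case $\fM=(1)$. \qed

\section{Character Sums and Cubic Fields}

Burgess \cite{Bu} proved that, for a non-principal character $\chi$ of cube-free
modulus $q$ and any integer $j\ge1$,
\[
\sum_{M<m\le M+L}\chi(m)\ll_{j,\ve}L^{1-\frac1j}q^{\frac{j+1}{4j^2}+\ve}.
\]
For $j=6$, $q\le Q$ and $L\le Q^{1/3}$, the right side is at most
$Q^{47/144+\ve}$. As in \cite[\S9]{FIMR}, this is \eqref{C} with $n=3$ and
$\delta=1/48$. It applies to every non-principal Jacobi symbol, such a symbol
being a character to a squarefree modulus, and we have used no other characters.
So for $n=3$ our theorems hold unconditionally with $\nu=1/8208$.

In this case one can delete Lemma~\ref{moment} and the interpolation
\eqref{mean}, and gain by doing so.

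\begin{prop}
For $n=3$ the bounds of Theorems~\ref{T1} and~\ref{T2} hold unconditionally with
$\nu=1/2736$.
\end{prop}

\begin{proof}
Repeat the proof of Proposition~\ref{I} with $k=Fd$, so that there are only $F$
progressions. Again $\fq$ is the largest divisor of $(\gamma)$ prime to $k$.
Its norm $q$ need not be squarefree, but we claim that \eqref{jac} still holds
for some $b\in\zb$. By the Chinese Remainder Theorem it suffices to find, for
each $p\mid q$, a rational integer congruent to $\alpha_0$ modulo all the primes
above $p$ which divide $\gamma$. Note that $p$ is unramified and $p\ne3$.

If $\gamma\in p\cO$, then the conjugates of $\alpha_0$ are congruent modulo $p$,
so $3\alpha_0\equiv\operatorname{Tr}\alpha_0\pmod p$ and we are done. Otherwise
$p$ splits. The three residues of $\gamma$ in $\mathbb F_p$ have sum zero and
are not all zero, so only one of them vanishes. There is then a single prime to
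consider, and it has degree one. This proves the claim.

If $q$ is not a square, Burgess' bound gives $T(\gamma)\ll y^{1-1/48+\ve}$, and
there are $O(y^2)$ elements in $\Gamma$. If $q$ is a square, then $|N\gamma|$ is
a squarefull number times a divisor of $Fd$, and such $\gamma$ contribute
$O(x^{5/6+\ve})$ as before. Hence $A_\fd(x)\ll x^{1-1/144+\ve}$, and
\eqref{end} holds with $\vartheta=1/144$, that is, with $\nu=1/(144\cdot19)$.
\end{proof}

\begin{thebibliography}{FIMR}

\bibitem[Bu]{Bu} D. A. Burgess, On character sums and $L$-series II,
Proc. London Math. Soc. (3) 13 (1963), 524--536.

\bibitem[FI]{FI} J. B. Friedlander and H. Iwaniec, The polynomial $X^2+Y^4$
captures its primes, Ann. of Math. 148 (1998), 945--1040.

\bibitem[FIMR]{FIMR} J. B. Friedlander, H. Iwaniec, B. Mazur and K. Rubin,
The spin of prime ideals, Invent. Math. 193 (2013), 697--749; Erratum,
Invent. Math. 202 (2015), 923--925; arXiv:1110.6331.

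\bibitem[KM1]{KM1} P. Koymans and D. Milovic, Spins of prime ideals and the
negative Pell equation $x^2-2py^2=-1$, Compos. Math. 155 (2019), 100--125;
arXiv:1611.10337.

\bibitem[KM2]{KM2} P. Koymans and D. Milovic, Joint distribution of spins,
Duke Math. J. 170 (2021), 1723--1755; arXiv:1809.09597.

\bibitem[KR]{KR} P. Koymans and N. Rome, Weak approximation on the norm one
torus, arXiv:2211.05911.

\bibitem[Ne]{Ne} J. Neukirch, Algebraic Number Theory, Grundlehren Math. Wiss.
322, Springer (Berlin) 1999.

\bibitem[Va]{Va} R. C. Vaughan, Sommes trigonom\'etriques sur les nombres
premiers, C. R. Acad. Sci. Paris S\'er. A 285 (1977), 981--983.

\end{thebibliography}
\end{document}
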